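# Planar overdetermined problems without topological assumptions, and analyticity at wedge points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all planar domains carrying a maximal graph, a minimal graph, or a positive harmonic function with zero Dirichlet data and constant nonzero Neumann data. No topological assumption is made. In particular, this completes the classification of planar exceptional domains. We then prove a local rigidity theorem in every dimension. If a stationary solution of the one-phase problem has one blow-up $a|x_n|$ with $0<a\ne1$, then nearby it is the absolute value of a harmonic function.

## 1. Results

### The global problem

Let $\Omega\subsetneq\mathbb R^2$ be a connected open set of class $C^2$, and let $\lambda\in\{-1,0,1\}$. We consider $u\in C^2(\overline\Omega)$ satisfying
$$\operatorname{div}\frac{\nabla u}{\sqrt{1+\lambda|\nabla u|^2}}=0\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=\kappa>0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$
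For $\lambda=-1$, the maximal surface equation, we require $|\nabla u|<1$ on $\overline\Omega$. When $\lambda=0$, $\kappa=1$ and $u>0$, the domain is called *exceptional*, following Hauswirth, Hélein and Pacard [HHP].

The known exceptional domains $(D,U)$, which we call the *models*, are:

1. the half-plane;
2. the exterior of a disk;
3. the hairpin $\{|x_2|<\pi/2+\cosh x_1\}$ of [HHP];
4. the Scherk domains, a one-parameter family of complements of periodic rows of convex holes [BSS, T].

Write $z=x_1+ix_2$ and $g=2U_z$. Up to similarity, models 2, 3 and 4 are given by
$$dz=\frac{dg}{(a^2-g^2)(1-a^2g^2)},\qquad |g|<1,$$
with $a=0$, $a=1$ and $0<a<1$ respectively.

The best previous results assume finite topology in some form.

- Traizet [T] proved that an exceptional domain is a model if it has finitely many boundary components, or if it is periodic with finitely many in the quotient. See also [KLT]. Whether the list is complete was still recorded as open in October 2026 [BK].
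- For maximal graphs, Lai [L] treated connected boundaries.
- For minimal graphs, Cui treated connected boundaries (see [L]).

**Theorem A.** *Let $(\Omega,u)$ solve $(P_\lambda)$. If $\lambda=0$, take $\kappa=1$ and assume that $u>0$ or that $\nabla u$ is bounded. Then $u$ has no zero in $\Omega$. Up to similarities and the sign of $u$, the following holds.*

*(i) If $\lambda=0$, then $(\Omega,u)$ is a model.*

*(ii) If $\lambda=\pm1$, the graph of $u$ is*
$$\big\{(F_t(z),\,2\sqrt{|t|}\,U(z)):z\in D\big\},\qquad dF_t=dz-t\,\bar g^2\,d\bar z,$$
*for a model $(D,U)$. Here $t\in(-1,1)$ is the number with the sign of $\lambda$ such that $\kappa=2\sqrt{|t|}/(1-t)$. Conversely, each of these surfaces is the graph of a solution.*

The main external input is the following theorem from a recent preprint of Bi.

**Theorem (Bi [B, Theorem 1.1], with Meeks–Wolf [MW, §6]).** *A connected, properly embedded minimal surface without boundary in $\mathbb R^3$ whose density at infinity is at most $2$ is a plane, a catenoid, or a singly periodic Scherk surface.*

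Traizet associated a minimal surface with each exceptional domain, but his correspondence with minimal bigraphs needed a "non-thinning" hypothesis. The new steps for Theorem A are unconditional proofs of properness and of the sharp density bound, and the reduction of $(P_{\pm1})$ to $(P_0)$.

### The local problem

A *variational solution* in an open subset of $\mathbb R^n$, $n\ge 2$, is a pair $(u,k)$ as follows. The function $u\ge0$ is Lipschitz and harmonic in $\{u>0\}$. The function $k$ is the indicator of a measurable set $K\subset\{u=0\}$. Finally,
$$\int(|\nabla u|^2-k)\operatorname{div}V-2\,DV(\nabla u,\nabla u)=0 \tag{1}$$
for all compactly supported Lipschitz fields $V$. This is the class of Kriventsov and Weiss [KW], with their $\chi=1-k$. It contains the classical solutions of the one-phase problem and their uniformly Lipschitz limits.

The Scherk solutions blow down to the wedges $a|x_1|$, $0<a<1$. Hence closeness to a wedge gives no control of the topology, and one may ask whether shrinking holes can accumulate at a wedge point. Weiss proved that the set of wedge points is rectifiable. Kriventsov and Weiss proved that the whole free boundary is rectifiable with locally finite measure. See [KW] for both results.

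**Theorem B.** *Let $(u,k)$ be a variational solution near $0\in\mathbb R^n$. Suppose that $u(r_jx)/r_j\to a|x_n|$ locally uniformly for one sequence $r_j\to0$, where $a>0$ and $a\neq1$. Then, near $0$, we have $u=|h|$ for a harmonic function $h$ with $\nabla h(0)=ae_n$. In particular, near $0$ the zero phase has measure zero and the free boundary is an analytic hypersurface.*

No stability or topological hypothesis is made, and nothing is assumed at points other than $0$. The theorem is false for $a=1$, as the planar cusp $(-\log|x-e_1|)_++(-\log|x+e_1|)_+$ shows. We do not treat $a=0$.

The proof of Theorem B does not use Bi's theorem. Its blow-up framework follows Simon [S], whose "no holes" hypothesis is unavailable here. We show that the holes create a defect measure $\mu$ on a hyperplane for which $r^{-n}\mu(B_r)$ is *nonincreasing*. A defect measure on a line, which is then constant, appears in [B] in the study of minimal surfaces at infinity.

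## 2. Standard facts

Any Lipschitz function that is harmonic where it is nonzero satisfies
$$\Delta(u^2)=2|\nabla u|^2. \tag{2}$$
Thus locally uniform convergence of uniformly Lipschitz such functions implies strong $H^1_{\rm loc}$ convergence.

Identities (1) and (2) give Weiss's formula, whatever the sign of $u$. The function
$$\mathcal W_u(r)=r^{-n}\int_{B_r}(|\nabla u|^2-k)-r^{-n-1}\int_{\partial B_r}u^2$$
has derivative $2r^{-n-2}\int_{\partial B_r}(x\cdot\nabla u-u)^2$.

An $L$-Lipschitz variational solution is subharmonic. It satisfies $\operatorname{Per}(K,B_r)\le C(n,L)r^{n-1}$ whenever $B_{2r}$ is compactly contained in its domain [KW, §3]. Consequently, locally bounded sequences of such solutions subconverge to variational solutions, with $k$ converging in $L^1_{\rm loc}$.

## 3. Proof of Theorem A

**Step 1: $|\nabla u|\le\kappa$.** Suppose first that $\lambda=0$ and $u>0$. Harnack's inequality and Hopf's barrier at a nearest boundary point give $u\le C\operatorname{dist}(\cdot,\partial\Omega)$. So $\nabla u$ is bounded.

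Put $W=\sqrt{1+\lambda|\nabla u|^2}$. The Gauss map $(u_1-iu_2)/(1+W)$ is holomorphic for the metric $dx^2+\lambda\,du^2$, and it is bounded in all three cases. Its squared modulus $P$ is subharmonic, increases with $|\nabla u|$, and equals a constant $P_0$ on $\partial\Omega$. We show that $P\le P_0$.

Choose a disk $B_\delta(x_*)$ disjoint from $\Omega$.

- For $\lambda=0$, use the Phragmén–Lindelöf barrier $\log|x-x_*|$.
- For $\lambda=-1$, use Lai's barrier $\log\rho$, where $\rho=|x-x_*|^2-u^2$. It is bounded below and proper because $|u|\le|x-x_*|-\delta$. It is superharmonic because $\Delta\rho=4$ and $|\nabla\rho|^2\ge4\rho$ on the graph.
- For $\lambda=1$, test the equation with a cutoff times the truncation of $u$ at $\pm R$. This shows that the graph has area at most $CR^2$ in $B_R$. Logarithmic cutoffs then show that $(P-P_0)_+$, which is bounded, subharmonic and zero on the boundary, vanishes.

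**Step 2: reduction to $\lambda=0$.** We use Nitsche's isothermal coordinates, extended across the holes. Let $\lambda=\pm1$. Let $W_0$ be the boundary value of $W$, and put $t=(W_0-1)/(W_0+1)$. Define
$$J=\tfrac12\Big(I+\frac{I+\lambda\nabla u\otimes\nabla u}{W}\Big)\ \text{ in }\Omega,\qquad J=\frac{I}{1+t}\ \text{ outside }\Omega.$$
In $\Omega$ the rows of $J$ are closed forms, since $WI-\lambda\nabla u\otimes\nabla u/W$ is divergence free. The eigenvalues of $J$ are $(1+W)/2$ along $\nabla u$ and $(1+W^{-1})/2$ in the perpendicular direction. Hence the tangential components of $J$ agree across $\partial\Omega$.

Thus $J=DZ$ on all of $\mathbb R^2$. By Step 1, $J$ is bounded and uniformly positive definite, so $Z$ is a bi-Lipschitz homeomorphism of the plane.

The ratio of the eigenvalues is $W$, so $Z$ is isothermal on the graph. Therefore $U=u\circ Z^{-1}/(2\sqrt{|t|})$ is harmonic on the $C^2$ domain $D=Z(\Omega)$. Moreover
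$$|\nabla U|^2=\frac{W-1}{t(W+1)}\le1,$$
with equality on $\partial D$. The eigenvalues of $J^{-1}$ are $1\mp t|\nabla U|^2$, which means that $Z^{-1}=F_t$.

Conversely, given a model, extend $dF_t$ by $(1+t)dz$ outside $D$. The same argument shows that $F_t$ is a bi-Lipschitz homeomorphism. The map $(F_t,2\sqrt{|t|}U)$ is harmonic and conformal for $dx^2+\lambda\,dx_3^2$. It therefore parametrizes a solution of $(P_\lambda)$.

It remains to classify solutions $(D,U)$ of $(P_0)$ with $\kappa=1$ and $|g|\le1$. If $g$ is constant, $D$ is a half-plane. So assume that $g$ is nonconstant, whence $|g|<1$ in $D$. Assume also that $0\in\partial D$. Extend $U$ by zero and put $k=1_{\mathbb R^2\setminus D}$.

**Step 3: properness.** Define $F$ by $F(0)=0$, $dF=dz-\bar g^2d\bar z$ in $D$, and $dF=2dz$ outside $D$. Equivalently,
$$DF=(1+k+|\nabla U|^2)I-2\nabla U\otimes\nabla U. \tag{3}$$
As in Step 2, $F=\nabla f$ for a convex function $f\in C^{1,1}(\mathbb R^2)$. Since $D^2f>0$ in $D$, the map $F$ is injective there.

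The map $X=(F,2U)$ is harmonic and conformal in $D$, with factor $1+|g|^2$. On $\partial D$, both $U$ and the normal derivative of $F$ vanish. Reflection in $\{x_3=0\}$ extends $X$ to a minimal immersion $\mathcal M$ of the double of $D$. This is Traizet's surface.

Since $|U|\le\operatorname{dist}(\cdot,\partial D)$, the Schwarz–Pick lemma gives $|U||g'|\le1-|g|^2$. For a unit vector $e$ we therefore have, in $D$,
$$(U^2/2)_{ee}\ge U_e^2-(1-|g|^2),\qquad f_{ee}=1-|g|^2+2U_{e^\perp}^2 .$$
Hence the $C^{1,1}$ function $U^2/2+2f$ has Hessian at least $I$ in $D$. Outside $\overline D$ its Hessian is $4I$. Its gradient vanishes at $0$, so
$$|U(z)|+2|F(z)|\ge|z|. \tag{4}$$
Thus $\mathcal M$ is properly immersed.

**Step 4: density.** Rescale $U$, $F$ and $k$ along a sequence $R_j\to\infty$. Along a subsequence, $U_j\to v$ locally uniformly and in $H^1_{\rm loc}$, $F_j\to F_\infty$ locally uniformly, and $k_j\rightharpoonup k_\infty\in[0,1]$. We have $k_\infty=0$ where $v\ne0$.

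The pair $(U,k)$ satisfies (1), so Weiss's formula shows that $v$ is one-homogeneous. Each component of $\{v\neq0\}$ is then a half-plane. Thus $v$ is linear on each of two complementary half-planes.

Fix one of them, and let $\alpha$ be the slope of $v$ there. Formula (3) passes to the limit. Since $DF_\infty$ is curl free, $k_\infty$ is constant on this half-plane, and $\alpha k_\infty=0$. So $(F_\infty,2v)$ is linear and conformal there, with factor $1+\alpha^2+k_\infty$. The area densities $(1+|\nabla U_j|^2)^2-k_j$ converge weakly to
$$(1+\alpha^2)^2-k_\infty\le(1+\alpha^2+k_\infty)^2.$$
By (4), the sets $\{|X_j|<1\}$ are uniformly bounded. Each half-plane therefore contributes at most $\pi/2$ to the limiting area in the unit ball. After doubling, $\mathcal M$ has density at most $2$ at infinity.

**Step 5: conclusion.** If $\mathcal M$ had a double point, the monotonicity formula would make it a cone, hence flat. This is impossible because $g$ is nonconstant. So $\mathcal M$ is embedded, and in particular $U\ne0$ in $D$. By Bi's theorem, $\mathcal M$ is a catenoid or a Scherk surface.

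In the first case $\partial D$ has at most two components.

In the second case, the reflection preserves the cyclic group of translations of $\mathcal M$, so the period is vertical or horizontal. It is not vertical, because $F$ is injective on $D$. An orientation-preserving horizontal period induces an automorphism of $D$ that preserves $U$ and $g$. It therefore preserves $dz=2\partial U/g$, so it is a translation. The quotient of $D$ has finitely many boundary components, because the Scherk quotient has finite topology.

In both cases Traizet's theorem quoted in §1 shows that $D$ is a model. ∎

## 4. Blow-up near a wedge

We turn to Theorem B. Fix a Lipschitz bound $L$ and a compact interval $\mathcal I\subset(0,\infty)\setminus\{1\}$ with $a$ in its interior. Constants may depend on $n,L,\mathcal I$. Write $x=(x',y)$ and $\Pi=\{y=0\}$.

For a ball $B=B_r(x)$ and a harmonic function $h$ on $B$, set
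$$E(h;B)=\frac1{|B|}\int_B|\nabla u\wedge\nabla h|^2+\frac{(u-|h|)^2}{r^2},\qquad E(B)=\min_hE(h;B).$$
The minimum exists by compactness of harmonic functions and Fatou's lemma. If $B_s(z)\subset B_r(x)$, then $E(B_s(z))\le(r/s)^{n+2}E(B_r(x))$.

Call $B_r(x)$ *$\eta$-flat* if $\big|u-|p\cdot(\,\cdot-x)|\big|\le\eta r$ on it for some $p$ with $|p|\in\mathcal I$.

**Lemma 1.** *Let $h,h'$ be harmonic in $B_1$ and sufficiently $C^1$-close to an affine function of bounded size with slope in $\mathcal I$. Then*
$$\|h-h'\|_{C^1(B_{1/2})}\le C\big\||h|-|h'|\big\|_{L^2(B_1)}.$$

*Proof.* We have $|h-h'||h+h'|\le C\big||h|-|h'|\big|$ and $\int|h+h'|^{-2/3}\le C$. Hölder's inequality bounds $\|h-h'\|_{L^{1/2}}$ by the right side. Interior estimates for harmonic functions hold with any $L^p$ norm, $p>0$. ∎

A *blow-up sequence* consists of solutions $(u_j,k_j)$ in $B_1$, harmonic functions $h_j$ in $B_1$, and positive numbers $\varepsilon_j\to0$, such that for some $b\in\mathcal I$:

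- $u_j\to b|y|$ uniformly, and $h_j\to by$ in $C^\infty_{\rm loc}$;
- $E(h_j;B_R)=O(\varepsilon_j^2)$ for each $R<1$.

Suppose that $B_1$ is $\eta_j$-flat for $u_j$, that $\eta_j\to0$, and that $\varepsilon_j^2=E(B_1)>0$. Then the minimizers $h_j$ give a blow-up sequence, after a rotation, sign changes and passage to a subsequence.

We usually drop the index $j$, and we put
$$\nu=\frac{\nabla h}{|\nabla h|},\quad Y=\frac{\nabla h}{|\nabla h|^2},\quad \nabla^\top u=\nabla u-(\partial_\nu u)\nu,\quad w=u-|h|,\quad \sigma=\operatorname{sign}h.$$

The next lemma is the only place where $a\ne1$ is used.

**Lemma 2.** *In a blow-up sequence, $|K_j\cap B_R|=O(\varepsilon_j^2)$ for each $R<1$.*

*Proof.* First consider a solution with $u=u(y)$ and $u(0)=0$. By (1), $k=k(y)$ and $u'^2+k$ is constant. Since $u$ is convex, there are two possibilities:

- $k=0$ and $u=c|y|$ with $c\ge0$;
- $k=1_J$ and $u=\operatorname{dist}(y,J)$ for an interval $J\ni0$.

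Fix $\delta_0>0$ so small that, in the second case, $|K\cap B_1|\le\delta_0|B_1|$ forces $J\subset[-\frac14,\frac14]$.

Let $r_0=(1-R)/100$, and let $z\in B_R$ be a density point of $K_j$. Let $t=t(z)$ be the largest radius in $(0,r_0]$ at which $K_j$ has density at least $\delta_0$ in $B_t(z)$. Since $|K_j|\to0$, we have $t\to0$ uniformly, and the density at radius $t$ equals $\delta_0$.

Use coordinates centred at $z$ with $y$-axis along $\nu(z)$. Choose a smooth $\varphi\ge0$ supported in the unit ball of $\mathbb R^{n-1}$ with $\int\varphi=1$. Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Define
$$m(s,s')=s^{1-n}\int\varphi(x'/s)\chi(y/s')\,d\Delta u,\qquad m(s)=m(s,s),\qquad \alpha(s)=\frac1{|B_{4s}|}\int_{B_{4s}}|\nabla_{x'}u|.$$
The difference of the two normalized copies of $\varphi$ is the $x'$-divergence of a compactly supported field. Integration by parts therefore gives
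$$|m(s,s)-m(2s,s)|\le C\alpha(s).$$

Let $\gamma=\frac12\min(b,|b-1|)$. By compactness and the one-dimensional classification, there is $c>0$ such that the following hold when $t\le s\le r_0$ and $\alpha(s)\le c$.

- If $m(2s)\ge\gamma$, then $u>0$ on $\{|x'|\le2s,\ s/2\le|y|\le2s\}$. Hence $m(2s,s)=m(2s)$.
- If $s=t$, then $|m(t)-2|<\gamma$.

Put $s_i=2^it$ for $0\le i\le N$, where $s_N\in(r_0/2,r_0]$. For large $j$ we have $|m(s_N)-2b|<\gamma$, uniformly in $z$. If $\sum\alpha(s_i)$ were small enough, downward induction would give $|m(t)-2b|<2\gamma$. This contradicts $|m(t)-2|<\gamma$. Hence $\sum\alpha(s_i)\ge c_1>0$.

Replacing $\nabla_{x'}u$ by $\nabla^\top u$ changes this sum by $O(\|D\nu\|_\infty)=o(1)$. So for some $i$, with $\rho=\rho(z)=4s_i$,
$$\int_{B_\rho(z)}|\nabla^\top u|^2\ge c_2\,2^{-i/2}\rho^n. \tag{5}$$

Let $K^i$ be the set of points $z$ for which the index $i$ works. Vitali's lemma gives disjoint balls $B_\rho(z)$ satisfying (5), such that each $z'\in K^i$ lies in one of the balls $B_{3\rho}(z)$ and has $\rho(z')\le2\rho$.

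For one selected ball, apply Vitali's lemma again to the balls $B_{t(z')}(z')$ of the points assigned to it. By the relative isoperimetric inequality, each of these has volume at most $Ct(z')\operatorname{Per}(K,B_{t(z')}(z'))$. The assigned points thus have measure at most
$$C2^{-i}\rho\operatorname{Per}(K,B_{4\rho}(z))\le C2^{-i}\rho^n\le C2^{-i/2}\int_{B_\rho(z)}|\nabla^\top u|^2 .$$
Sum over the disjoint balls and then over $i$. ∎

### An exact identity

Off $\{h=0\}$, define
$$Q=\nabla u-\frac uh\nabla h=|h|\nabla\frac w{|h|}=\nabla^\top u+Q_\nu\,\nu .$$
To a vector field $V$ associate
$$\psi=\frac{V\cdot\nabla h}h,\qquad T=(\operatorname{div}V+2\psi)I-DV-DV^{\mathsf T},\qquad G=T\nabla h+h\nabla\psi.$$
Differentiating $V\cdot\nabla h=\psi h$ and using $\Delta h=0$ gives
$$G_i=\partial_l(V_l\,\partial_ih-V_i\,\partial_lh)+\psi\,\partial_ih.$$
So $\operatorname{div}G=\nabla\psi\cdot\nabla h$. Also $T(Q,Q)=T(\nabla u,\nabla u)-T\nabla h\cdot\nabla(u^2/h)$. Together these give
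$$T(Q,Q)+\operatorname{div}\frac{u^2G}h=|\nabla u|^2\operatorname{div}V-2DV(\nabla u,\nabla u)+2\psi|\nabla u|^2+\nabla\psi\cdot\nabla u^2. \tag{6}$$

Call $V\in C^1_c$ *admissible* if it is smooth off $\{h=0\}$, $\psi\in W^{1,1}$, $T(Q,Q)\in L^1$, and
$$G/h=G_1+G_2\log|h|$$
with $G_1$ continuous and $G_2$ smooth.

For such $V$, integrate (6) over $\{|h|>\tau\}$. Since $u^2$ is Lipschitz, the fluxes through $\{h=\pm\tau\}$ cancel as $\tau\to0$. By (1) and (2),
$$\int T(Q,Q)=\int k\operatorname{div}V. \tag{7}$$

**Lemma 3.** *In a blow-up sequence, for $R<1$, small $\tau$ and large $j$,*
$$\int_{B_R}|h|^{3/2}Q_\nu^2\le C_R\varepsilon^2,\qquad\int_{B_R\cap\{|h|<\tau\}}w^2\le C_R\tau^{1/2}\varepsilon^2. \tag{8}$$

*Proof.* On compact sets away from $\Pi$, the function $w$ is harmonic for large $j$. So $|w|+|Q|=O(\varepsilon)$ there.

Flowing along $Y$ to $\{h=0\}$ gives coordinates that converge smoothly to $(x',y)$. Using them, choose cutoffs $\zeta$ with uniformly bounded derivatives and a common compact support, such that $\zeta=1$ on $B_R$ and $\partial_\nu\zeta=0$ in a fixed neighbourhood of $\Pi$.

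The field $V=\zeta^2h|h|^{3/2}Y$ is admissible, and
$$T(Q,Q)=\zeta^2|h|^{3/2}\big(\tfrac92|\nabla^\top u|^2-\tfrac12Q_\nu^2\big)+\mathcal R,$$
where
$$|\mathcal R|\le C|h|^{5/2}\big(\zeta^2|DY||Q|^2+\zeta|\partial_\nu\zeta||Q|^2+\zeta|\nabla\zeta||Q_\nu||\nabla^\top u|\big).$$
Since $DY\to0$, the first estimate follows from (7), Lemma 2 and Young's inequality.

For the second, note that $\partial_\nu(w/|h|)=Q_\nu/|h|$. Integrate along a flow line from a fixed level of $|h|$. Cauchy–Schwarz gives
$$w^2\le C|h|^{-1/2}\Big(\varepsilon^2+\int_{\rm line}|h|^{3/2}Q_\nu^2\Big).$$
Integrate this, using the first estimate on a slightly larger ball. ∎

**Proposition 4.** *Every blow-up sequence has a subsequence with the following properties.*

*(a) $\sigma w/\varepsilon\to v$ in $L^2_{\rm loc}(B_1)$ and smoothly off $\Pi$, where $v$ is harmonic in $B_1$.*

*(b) $\varepsilon^{-2}\nabla^\top u\otimes\nabla^\top u\rightharpoonup\nabla'v\otimes\nabla'v\,dx+M$, where $\nabla'=\nabla_{x'}$. Here $M$ is a positive semidefinite matrix measure on $\Pi$ with $Me_n=0$. Changing $h_j$ by $O(\varepsilon_j)$ in $C^1_{\rm loc}$ does not change the part $M$ of the limit.*

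*(c) Let $\mu=\operatorname{tr}M$ and $z\in\Pi\cap B_1$. Then $r^{-n}\mu(B_r(z))$ is nonincreasing for $0<r\le1-|z|$.*

*Proof.* The convergence in (a) follows from interior estimates off $\Pi$ and from (8). Statement (b) follows by weak compactness. For its last assertion, note that $\nabla^\top u/\varepsilon$ changes by a bounded function. So the measures change by $O(\tau^{1/2})$ on $\{|y|<\tau\}$.

*Harmonicity of $v$.* Put $S=(\nabla u\otimes\nabla u-\nabla h\otimes\nabla h)/\varepsilon$. By (1) and (2),
$$2\operatorname{div}S=\nabla(\operatorname{tr}S-k/\varepsilon),\qquad \operatorname{tr}S=\Delta\frac{u^2-h^2}{2\varepsilon}\to b\Delta(yv)$$
in distributions. The tangential block of $S$ and the function $k/\varepsilon$ tend to $0$ in $L^1_{\rm loc}$. The mixed block $(\partial_\nu u)\nabla^\top u/\varepsilon$ is bounded in $L^2_{\rm loc}$ and converges weakly to $b\nabla'v$. Since $\nu\to e_n$ smoothly,
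$$S\to b\Delta(yv)\,e_n\otimes e_n+b(\nabla'v\otimes e_n+e_n\otimes\nabla'v).$$
The last component of the limiting equation reads
$$\partial_y(y\Delta v)+2\Delta v=0.$$
The distribution $\Delta v$ is supported on $\Pi$, so locally it is a finite sum $\sum_m c_m(x')\otimes\delta^{(m)}(y)$. The equation gives $(2-m)c_m=0$. Testing $\Delta v$ with $\varphi(x')y^2\chi(y/\tau)$, for arbitrary test functions $\varphi$, and letting $\tau\to0$ gives $c_2=0$, because $v\in L^1_{\rm loc}$. Hence $\Delta v=0$.

*Proof of (c).* Replace $h$ by $h+\varepsilon v$. This gives a blow-up sequence with the same $M$ and with $v=0$.

Let $\xi(x')$ be a smooth tangential field compactly supported in $\Pi\cap B_1$. Multiply it by a cutoff in $y$ and project it onto $\nu^\perp$. Call the result $V_0$, and its tensor $T_0$.

A field $hZ$ contributes $3(Z\cdot\nabla h)I-Z\otimes\nabla h-\nabla h\otimes Z$ to $T$ on $\{h=0\}$. Define $Z$ by the invertible linear equation
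$$|\nabla h|\big(2(Z\cdot\nu)\nu-Z\big)=-T_0\nu.$$
The tensor $T_1$ of $V_0+hZ$ then satisfies $T_1\nu=0$ on $\{h=0\}$. So $c=T_1(\nu,\nu)/h$ is smooth. Set
$$V=V_0+hZ+c\,h^2\log|h|\;Y.$$
The last term contributes to $T$ the tensor
$$c(4h\log|h|+h)I-2c(2h\log|h|+h)\,\nu\otimes\nu+h^2\log|h|\cdot(\text{smooth}).$$
Consequently, uniformly in $j$,
$$|T\nu|\le C|h|,\qquad|T(\nu,\nu)|\le Ch^2\big(1+|\log|h||\big),$$
and $V$ is admissible with $G_2=c\nabla h$.

All the smooth coefficients converge smoothly as $j\to\infty$. On $\Pi$, the limit of $\operatorname{div}V$ is $0$, and the limit of the tangential block of $T$ is $-2(\operatorname{div}\xi)I-D\xi-D\xi^{\mathsf T}$.

Now divide (7) by $\varepsilon^2$. The right side tends to $0$ by Lemma 2, since $K_j$ shrinks to $\Pi$. The terms containing $Q_\nu$ tend to $0$ by (8) and because $v=0$. We obtain
$$\int\operatorname{div}\xi\,d\mu+\int D\xi:dM=0. \tag{9}$$

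Translate $z$ to the origin and take $\xi=f(|x'|)x'$, with $f$ nonincreasing and constant near $0$. Writing $\hat x=x/|x|$, we get
$$\int\big(nf+|x|f'\big)\,d\mu=-\int|x|f'\,dM(\hat x,\hat x)\ge0.$$
This says that $r^{-n}\int f(|x|/r)\,d\mu$ is nonincreasing in $r$. Let $f$ increase to the indicator of $[0,1)$. ∎

## 5. Doubling and decay

**Proposition 5.** *For $\theta\in(0,\frac14]$ and $\delta>0$ there is $\eta>0$ with the following property. If $B_r(x)$ is $\eta$-flat, $|z-x|\le r/8$ and $u(z)\le\eta r$, then*
$$E(B_{r/2}(x))\le2^nE(B_{\theta r}(z))+\delta E(B_r(x)).$$

*Proof.* Otherwise, rescaled counterexamples give a blow-up sequence with $\varepsilon_j^2=E(B_1)>0$ and $z_j\to z\in\Pi$. The competitor $h_j+\varepsilon_jv$ gives
$$\limsup\varepsilon_j^{-2}E(B_{1/2})\le b^2\mu(\overline B_{1/2})/|B_{1/2}|.$$
Let $h_j'$ be a minimizer on $B_\theta(z_j)$. Its excess is $O(\varepsilon_j^2)$. After a sign change, Lemma 1 gives $h'_j-h_j=O(\varepsilon_j)$ in $C^1_{\rm loc}(B_\theta(z))$. By Proposition 4(b),
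$$\liminf\varepsilon_j^{-2}E(B_\theta(z_j))\ge b^2\mu(B_\theta(z))/|B_\theta|.$$
Since $\overline B_{1/2}\subset B_{3/4}(z)\subset B_1$, Proposition 4(c) shows that the first bound is at most $(3/2)^n$ times the second. This is a contradiction. ∎

From now on $u$ satisfies the hypothesis of Theorem B. Let $\Phi(r)$ be the minimum of $E(\ell;B_r)$ over linear functions $\ell$.

**Proposition 6.** *As $r\to0$, $\Phi(r)=O(r)$ and $B_r$ is $o(1)$-flat.*

*Proof.* A wedge has Weiss energy zero, so $\mathcal W_u\ge0$ by monotonicity. We claim that there are $\theta,\eta>0$ such that $\Phi(\theta r)\le\theta\Phi(r)$ whenever $B_r$ is $\eta$-flat.

Fix a small $\theta$ and suppose that no $\eta$ works. After rotations we obtain a blow-up sequence with $h_j=b_jy$, $\varepsilon_j^2=\Phi(1)$ and $\mathcal W_{u_j}\ge0$. Let $v,M,\mu$ be as in Proposition 4.

Choose a smooth $f$ with $f=1$ on $[0,\frac14]$, $f'<0$ on $(\frac14,\frac12)$, and $f=0$ afterwards. With $r=|x|$, put
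$$\beta=r^{-n}f(r),\qquad\gamma=r^{1-n}f'(r),\qquad V=\beta x-\gamma\,y\,e_n.$$
On $\Pi\setminus\{0\}$ we have $\operatorname{div}V=0$ and $Te_n=0$, and the tangential block of $T$ is
$$-2\gamma I-2r\beta'\,\hat x\otimes\hat x\ \ge\ -2\gamma I\ \ge 0. \tag{10}$$
By evenness, $T(e_n,e_n)=O(y^2)$ away from the origin.

Fix $\rho<\frac14$, and replace $V$ by $\rho^{-n}x$ in $B_\rho$. There the right side of (6) equals $n\rho^{-n}|\nabla u|^2$. Outside $B_\rho$ the field $G/h$ is smooth, and it equals $n\rho^{-n-1}\hat x$ on $\partial B_\rho$. Integrating (6) over $\{r>\rho\}$ and using (1) and (2) gives
$$n\mathcal W_u(\rho)+\int_{r>\rho}T(Q,Q)=\int_{r>\rho}k\operatorname{div}V. \tag{11}$$

For $u_j$, the right side is $o(\varepsilon_j^2)$ and the first term is nonnegative. Put $Q_v=\nabla v-(v/y)e_n$. By (8) and Proposition 4, for almost every $\rho$,
$$\int_{r>\rho}T(Q_v,Q_v)+\int_{r>\rho}T:dM\le0.$$
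Identity (11) also holds for the harmonic function $v$, with $k=0$. Therefore
$$0\le\int_{r>\rho}T:dM\le n\mathcal W_v(\rho).$$
As $\rho\to0$, the right side tends to $-\infty$ if $v(0)\ne0$, and to $0$ otherwise. So $v(0)=0$. By (10), $\mu$ vanishes on $\{\frac14<r<\frac12\}$. Proposition 4(c), applied at a point $z\in\Pi$ with $|z|=\frac38$, gives $\mu(B_{1/4})=0$.

Since $\|v\|_{L^2(B_1)}\le C$, the linear competitor $h_j+\varepsilon_j\nabla v(0)\cdot x$ now yields
$$\limsup\varepsilon_j^{-2}\Phi(\theta)\le C\theta^2,$$
with $C$ independent of $\theta$. This is a contradiction if $C\theta<1$, and the claim follows.

Iterate the claim, starting from a sufficiently small radius of the given sequence $r_j$. Up to sign, consecutive optimal gradients differ by at most $C\theta^{i/2}\Phi(r_j)^{1/2}$. So the slopes stay in $\mathcal I$. The Lipschitz bound turns $L^2$ closeness into uniform closeness, so flatness persists. Both assertions follow. ∎

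**Corollary 7.** *Either $E(B_r)=0$ for some $r>0$, or $E(B_{r/2})/E(B_r)\to0$ as $r\to0$.*

*Proof.* Write $E(r)=E(B_r)$ and put $\theta=2^{-n-3}$. Suppose that $E(r/2)\ge\gamma E(r)>0$ for arbitrarily small $r$. We may take $\gamma\le2^{-n-1}(4\theta)^{n+2}$.

For such a small $r$, Proposition 5 with $\delta=\gamma/2$ gives $E(\theta r)\ge2^{-n-1}E(r/2)$. Also $E(2\theta r)\le(4\theta)^{-n-2}E(r/2)$. So the radius $2\theta r$ has the same property as $r$. By induction,
$$E\big((2\theta)^ir/2\big)\ge2^{-(n+1)i}E(r/2).$$
Since $2\theta=2^{-n-2}$, this contradicts $E(s)\le\Phi(s)=O(s)$. ∎

## 6. Proof of Theorem B

If $E(B_r)=0$ for some $r$, we are done. Otherwise Corollary 7 gives vanishing of infinite order, which we now upgrade to vanishing in a neighbourhood.

We choose small constants $\delta$, $\tau$, $\varepsilon_0$, in this order. After rescaling by some $r_j$, we may assume that
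$$E(ay;B_1)\le\varepsilon_0^2,\qquad E(B_s)\le\delta E(B_{2s})\quad\text{for }s\le\tfrac12. \tag{12}$$

**Claim.** *Let $R\in[\frac12,1]$ and $0<\varepsilon\le\varepsilon_0$. Let $h$ be harmonic in $B_R$, with $\|h-ay\|_{C^1(B_R)}\le\tau$ and $E(h;B_R)\le\varepsilon^2$. Then there are $R'\in[R-C\varepsilon^{1/(2n+4)},R]$ and a harmonic function $\tilde h$ in $B_{R'}$ such that*
$$E(\tilde h;B_{R'})\le\varepsilon^4,\qquad\|\tilde h-h\|_{C^1(B_{R'})}\le\varepsilon^{1/2}.$$

The Claim implies the theorem. Start from $h=ay$ and iterate with $\varepsilon_{i+1}=\varepsilon_i^2$. If $\varepsilon_0$ is small, the radii stay above $\frac12$ and the total change in $C^1$ is below $\tau$. The limit is harmonic in $B_{1/2}$, and its absolute value is $u$. The assumed blow-up identifies its gradient at $0$.

*Proof of the Claim.* Put $s_*=\varepsilon^{1/(n+2)}$ and $\Gamma=\{h=0\}$. The Lipschitz bound gives $\big|u-|h|\big|\le Cs_*^2$ in $B_R$. Thus $\Gamma$ is a graph of small slope passing within $Cs_*^2$ of $0$. Every ball $B_s(z)\subset B_R$ with $z\in\Gamma$ and $s\ge s_*$ is $C(\tau+s_*)$-flat and satisfies $E(h;B_s(z))\le C\varepsilon$.

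**Gluing.** Suppose that $s_*\le s\le r$ and $B_{r+2s}(x)\subset B_R$. We show that
$$E(B_r(x))\le C(r/s)^2A,\qquad A=\sup\{E(B_s(z)):z\in\Gamma\cap B_{r+s}(x)\}. \tag{13}$$

Take a maximal $s/10$-separated set $\{z_\alpha\}$ of these centres, with minimizers $h_\alpha$ on $B_s(z_\alpha)$. By flatness, we can choose signs so that $h_\alpha$ is close to $h$ on $B_{3s/4}(z_\alpha)$ in the scale-invariant $C^1$ norm.

Put $h_0=(\operatorname{sign}h)u$. Where $\operatorname{dist}(\cdot,\Gamma)>s/20$, this function is harmonic and has the same sign as the $h_\alpha$. Its excess integrand vanishes there.

Choose a partition of unity $\{\phi_0,\phi_\alpha\}$ on $B_r(x)$ with $|\nabla^m\phi|\le Cs^{-m}$ for $m\le2$. Take $\phi_\alpha$ supported in $B_{s/2}(z_\alpha)$, and $\phi_0$ supported in $\{\operatorname{dist}(\cdot,\Gamma)\ge s/10\}$. By Lemma 1 and interior estimates, on overlapping supports (including the index $0$),
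$$|h_\alpha-h_\beta|+s|\nabla(h_\alpha-h_\beta)|\le CsA^{1/2}.$$
Hence $H=\sum\phi_\alpha h_\alpha$, summed over all indices, satisfies $|\Delta H|\le CA^{1/2}/s$ and has excess at most $CA$.

Subtract from $H$ the Newtonian potential of $1_{B_r(x)}\Delta H$, normalized to vanish at $x$. The gradient of this potential is at most $C(r/s)A^{1/2}$. The resulting harmonic function $\tilde h$ proves (13).

Comparing each $h_\alpha$ and $h_0$ with $h$ in the same way also gives
$$|\tilde h-h|\le C\varepsilon s^{-n/2}+CA^{1/2}/s\quad\text{in }B_r(x). \tag{14}$$

**A recursion between scales.** Let $s_i=2^{-i}/1000$, and choose $m$ with $s_m\in[s_*,2s_*)$. Set $A_{-1}=0$ and
$$A_i=\sup\{E(B_{s_i}(z)):z\in\Gamma,\ |z|\le R-100s_i\},\qquad 0\le i\le m.$$

Let $i<m$, and let $z$ be a centre allowed in $A_i$. Let $z'\in\Gamma\cup\{0\}$ satisfy $|z'-z|\le s_i/4$. Apply Proposition 5 with $r=2s_i$ and $\theta=\frac14$, which is possible when $\tau$ and $\varepsilon_0$ are small. Then apply (13) with $s=s_{i+1}$. This gives
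$$E(B_{s_i}(z))\le CE(B_{s_i}(z'))+C\delta A_{i+1}.$$

If $i\ge1$, a bounded number of such steps inward along $\Gamma$ reaches $\{|z|\le R-100s_{i-1}\}$. There $E(B_{s_i}(z))\le CA_{i-1}$. If $i=0$, a bounded number of steps reaches the origin. There (12) and (13) give $E(B_{s_0})\le C\delta A_1$. Hence
$$A_i\le C_1A_{i-1}+C_1\delta A_{i+1}\qquad(0\le i<m),$$
with $C_1$ independent of $\delta$.

Put $N=10(n+2)$. Choose $\delta$ so that $2C_1^2\delta\le\frac12$ and $2C_1\delta\le2^{-N}$. Induction on $i$ gives $A_i\le2C_1\delta A_{i+1}$. Since $A_m\le1$, we obtain
$$A_i\le(s_m/s_i)^N.$$

**Conclusion.** Choose $i$ so that $s=s_i\in[s_*^{1/2},2s_*^{1/2})$. Apply the gluing construction on $B_{R-101s}$, and put $R'=R-102s$. For small $\varepsilon_0$,
$$E(\tilde h;B_{R'})\le Cs_*^{N/2-1}\le\varepsilon^4.$$
By (14) and interior estimates,
$$\|\tilde h-h\|_{C^1(B_{R'})}\le C\varepsilon^{3/4}\le\varepsilon^{1/2}.$$
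This proves the Claim and Theorem B. ∎
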